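\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bB}{\mathbb B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[The canonical nilpotent structure over singular limits]{Uniqueness and maximality of the canonical nilpotent structure under Reifenberg local covering geometry over singular limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Kong and Xu asked whether a manifold collapsing with bounded Ricci curvature and Reifenberg local covering geometry carries a nilpotent structure determined by its metric, and they proved this over regular limit spaces. We give an affirmative answer over arbitrary limit spaces, with no assumption on curvature. The canonical structure is moreover maximal: every pure nilpotent Killing structure of a nearby metric whose orbits have small diameter is smoothly conjugate to a subsheaf of it. The nearby metric need not satisfy any curvature bound, and the orbits need not be closed.
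\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

When closed Riemannian $n$-manifolds of bounded sectional curvature converge to a space of lower dimension, the directions that disappear are tangent to the orbits of local nilpotent symmetries. This is the main conclusion of the collapsing theory of Gromov \cite{Gr}, Fukaya \cite{Fu}, Cheeger-Gromov \cite{CG} and Cheeger-Fukaya-Gromov \cite{CFG}.

A bound on Ricci curvature does not give this conclusion \cite{An}, and one is led to impose a condition on local covers. A manifold $(M,g)$ has \emph{$(\delta,\rho)$-Reifenberg local covering geometry} if, for every $x\in M$, a lift $\hat x$ of $x$ to the universal cover of $B_\rho(x)$ satisfies
\begin{equation}\label{reif}
d_{GH}\big(B_r(\hat x),B^n_r(0)\big)\le \delta r
\end{equation}
for all $0<r\le\rho$. If $\delta$ is small and $|\Ric|\le n-1$, then $g$ can be smoothed to a metric of bounded sectional curvature (\cite{DWY}, \cite{PWY}), to which \cite{CFG} applies. The resulting structure might depend on the smoothing. Jiang, Kong and Xu therefore posed the following problem.

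\begin{problem}[{\cite[Problem 0.1]{JKX}}]\label{problem}
Suppose that $n$-manifolds $(M_i,g_i)$ with $|\Ric|\le n-1$ and $(\delta(n),\rho)$-Reifenberg local covering geometry collapse to a compact metric space $X$. For each large $i$, does $g_i$ uniquely determine a canonical nilpotent structure on $M_i$ over $X$?
\end{problem}

They solved it when every tangent cone of $X$ is Euclidean \cite[Theorems 0.5 and 0.6]{JKX}. In that case $X$ is a manifold and the structure is an affine fiber bundle. In this paper we solve Problem \ref{problem} for every $X$, without the hypothesis on Ricci curvature. We also show that, up to conjugation, the canonical structure contains every other one with small orbits.

We need some terminology. All manifolds $M$, $M_i$ are closed, connected and of dimension $n\ge2$. A \emph{$(\delta,r)$-rewinding} of $(M,g)$ at $x$ is a connected Riemannian covering $\hat V\to V$ of an open set $V\supset B_r(x)$, with a point $\hat x$ over $x$ that satisfies \eqref{reif} for this one radius $r$. We write $(M,g)\in\cR(n,\delta,\rho)$ if there is a $(\delta,r)$-rewinding at every point for every $0<r\le\rho$. This class contains all manifolds with $(\delta,\rho)$-Reifenberg local covering geometry.

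A second metric $g'$ on $M$ is \emph{$\eta$-near $g$ at scale $r$} if
\begin{enumerate}[(i)]
\item $(M,g')\in\cR(n,\eta,r)$, and
\item at every point $g$ has an $(\eta,r)$-rewinding $\hat V$ such that the distance functions of the lifts of $g$ and $g'$ to $\hat V$ differ by at most $\eta r$ on $B_r(\hat x)$.
\end{enumerate}
For example, if $(M,g)\in\cR(n,\delta,\rho)$ and
\begin{equation}\label{bilip}
e^{-\delta}g\le g'\le e^{\delta}g,
\end{equation}
then the rewindings of $g$ show that $g'$ is $C\delta$-near $g$ at every scale $r\le\rho/2$. In general $g'$ need not be close to $g$ as a tensor.

A \emph{pure nilpotent Killing structure} $(\fn,g')$ is a metric $g'$ together with a locally constant sheaf $\fn$ of nilpotent Lie algebras of $g'$-Killing fields. Its \emph{dimension} is that of a stalk, and its \emph{orbits} are those of the local flows. We do not require the orbits to be closed, so this notion is wider than that of \cite{CFG}.

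Finally, a sequence $(M_i,g_i)$ \emph{collapses to dimension $m$} if every pointed Gromov-Hausdorff limit of a subsequence, with arbitrary base points, has topological dimension $m$. A sequence converging to a compact space $X$ does so with $m=\dim X$.

Our first result provides the structure.

\begin{theorem}\label{thm-exist}
There are positive constants $\delta=\delta(n)$, $\eta=\eta(n)$ and $C=C(n)$ with the following property. Let $(M_i,g_i)\in\cR(n,\delta,\rho)$ collapse to dimension $m$. Then for large $i$ there is a pure nilpotent Killing structure $(\fn_i,\bar g_i)$ of dimension $n-m$ on $M_i$ such that:
\begin{enumerate}[\rm(1)]
\item the orbits are infra-nilmanifolds, and their diameters, for both $g_i$ and $\bar g_i$, tend to $0$ uniformly;
\item $\bar g_i$ is $\eta$-near $g_i$ at scale $\rho/C$, and $|\sec(\bar g_i)|\le C\rho^{-2}$;
\item if $(M_i,g_i)$ converges to a compact space $X$, then $(\fn_i,\bar g_i)$ is invariant under $\Isom(M_i,g_i)$, and its orbits are the fibers of a continuous surjective $o(1)$-Gromov-Hausdorff approximation $f_i:(M_i,g_i)\to X$.
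\end{enumerate}
\end{theorem}

The main result is the following universal property of $\fn_i$.

\begin{theorem}\label{thm-unique}
The constants and the structures in Theorem \ref{thm-exist} can be chosen so that for every $0<r\le\rho$ there are $\epsilon>0$ and $i_0$ with the following property.

Let $i\ge i_0$, and let $(\fn',g')$ be a pure nilpotent Killing structure on $M_i$. Assume that $g'$ is $\eta$-near $g_i$ at scale $r$, and that every orbit has diameter at most $\epsilon$ as a subset of $(M_i,g')$. Then there is a diffeomorphism $\Phi$ of $M_i$, homotopic to the identity and moving points by $g_i$-distance less than $r$, such that
\[
\Phi_*\fn'\subset\fn_i .
\]
In particular $\dim\fn'\le n-m$, and $\Phi_*\fn'=\fn_i$ if equality holds. If $r\le\rho/2$ and $g'$ satisfies \eqref{bilip} with $g=g_i$, then $\Phi$ can be taken isotopic to the identity.
\end{theorem}

The structure $(\fn_i,\bar g_i)$ itself satisfies these hypotheses for $r=\rho/C$. So for each fixed large $i$, the metric $g_i$ determines exactly one conjugacy class of such structures of dimension $n-m$. This answers Problem \ref{problem}.

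Theorem \ref{thm-unique} extends \cite[Theorem 0.6]{JKX} in four ways. The limit may be singular. No Ricci bound is assumed. The size of the orbits is not compared with the curvature of $g'$, which may be arbitrarily large. Lastly, $\fn'$ may have any dimension, and its orbits may be long or non-closed. Such orbits do occur: when round lens spaces collapse to an interval, $\fn_i$ is the Lie algebra of $T^2$, and every line in it has orbits of small diameter.

No diameter bound is needed either. The regular limits of \cite{JKX} whose unit balls have volume at least $v$ have a uniform harmonic radius \cite[Theorem 0.4]{JKX1}. A sequence approaching the $m$-dimensional ones therefore collapses to dimension $m$. Arguing by contradiction, one recovers thresholds that depend only on $n,\rho,v$ (and $r$). In general our $\epsilon$ and $i_0$ come from compactness and are not effective. We do not treat mixed structures.

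Several existence results are known under a lower Ricci bound. Huang-Kong-Rong-Xu \cite{HKRX} obtained singular fibrations when the global universal cover is Reifenberg, and Rong \cite{Ro} obtained affine bundles over manifolds. Recently Wang \cite{Wa} constructed topological singular fibrations for RCD spaces with Reifenberg local covers. He also reports that Cheng, Xu and Zhang have treated the Riemannian case by Ricci flow. See Honda-Zhang \cite{HZ} for related fibration theorems. The closest earlier results on uniqueness, besides \cite{JKX}, are the stability theorems of \cite[\S7]{CFG}, \cite{PRT} and Jiang-Xu \cite{JX}. These allow singular orbits, but they compare structures with compact, intrinsically small orbits, for metrics with a common sectional curvature bound.

The proof has two parts. The first is a stability theorem for metrics with uniformly bounded derivatives. As in \cite{GK} and \cite[\S7]{CFG}, the conjugation is a center of mass formed with a Malcev homomorphism. The new point is to control this homomorphism when only the extrinsic size of the orbits is known. The second part smooths a Reifenberg metric without destroying its local symmetries. It follows the scale-by-scale scheme of Cheeger-Colding \cite[Appendix 1]{CC} (compare \cite{FIKLN} for linear estimates in the non-collapsed case), but each step is given by a formula that involves no choices.

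The stability theorem is proved in Section \ref{sec-stab}, apart from one proposition, which occupies Section \ref{sec-close}. Section \ref{sec-smooth} contains the smoothing. Theorems \ref{thm-exist} and \ref{thm-unique} are deduced in Section \ref{sec-main}. We use the following conventions.

$\bullet$\quad $o(1)$ denotes a quantity that tends to $0$ as $i\to\infty$, uniformly in the other variables. Constants $c,C,C_l$ do not depend on $i$ or on base points. The diameter of a subset is always extrinsic.

$\bullet$\quad $\bB_x(r)$ is the $r$-ball about $0$ in $T_xM$. It is used only where $\exp_x$ is a local diffeomorphism. Tensors and sheaves pulled back to $\bB_x(r)$, or to a covering, keep their names.

$\bullet$\quad For an open set $W\subset M$, put $W^s=\{x: d(x,M\setminus W)>s\}$. In particular $M^s=M$.

\section{Stability of nilpotent Killing structures}\label{sec-stab}

In this section and the next, $(M_i,h_i)$ collapses to dimension $m$ and satisfies
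\begin{equation}\label{regular}
|\sec(h_i)|\le10^{-2},\qquad |\nabla^l\Rm(h_i)|\le A_l\quad(l\ge1).
\end{equation}
Distances, derivatives and exponential maps refer to $h_i$ unless stated otherwise.

A sequence of pure nilpotent Killing structures $(\fn_i,k_i)$ on open sets $W_i\subset M_i$ is called \emph{admissible} if
\begin{enumerate}[(i)]
\item $C^{-1}h_i\le k_i\le Ch_i$, and $\limsup_i\sup_{W_i}|\nabla^lk_i|<\infty$ for every $l$;
\item every orbit is relatively compact in $W_i$ and has diameter $o(1)$.
\end{enumerate}

\begin{theorem}\label{thm-stab}
Let $(\fn_i,k_i)$ on $W_i$ and $(\fn_i',k_i')$ on $W_i'$ be admissible, with $\dim\fn_i=n-m$. For every $s>0$ there are vector fields $Y_i$ on $M_i$, tending to $0$ in every $C^l$-norm, such that for large $i$ the map $\Phi_i(x)=\exp_xY_i(x)$ is a diffeomorphism and
\[
(\Phi_i)_*\fn_i'\subset\fn_i\quad\text{over }(W_i\cap W_i')^s.
\]
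\end{theorem}

We first describe the local actions of the two structures. We fix $0<s<1$, often drop the index $i$, and let $x\in(W\cap W')^s$.

For $v\in\bB_x(1)$ and $y=\exp_xv$ there is a unique isometric embedding $\tau_v:\bB_y(1)\to\bB_x(2)$ with $\tau_v(0)=v$ and $\exp_x\circ\tau_v=\exp_y$. A \emph{deck transformation} is a local diffeomorphism $\gamma$ of the tangent ball with $\exp_x\circ\gamma=\exp_x$. Two points $v,v'$ with the same image are related by the deck transformation $\tau_{v'}\tau_v^{-1}$.

On $\bB_x(s)$ the sheaf $\fn$ becomes a Lie algebra $\fn_x$ of vector fields. We give it the norm $\|\xi\|^2=|\xi(0)|^2+|\nabla\xi(0)|^2$. By the Killing equation, every $C^l$-norm of $\xi$ is at most $C_l\|\xi\|$. In particular $\|[\xi,\zeta]\|\le C\|\xi\|\|\zeta\|$. Let $N_x$ be the corresponding simply connected group, with the left-invariant metric given by this norm. Write $|a|=d(e,a)$ and $B_c=\{a:|a|<c\}$. For a uniform $c>0$, the elements of $B_c$ act on $\bB_x(s/2)$, on the left, by $k$-isometries. The $C^l$-distance of $a\in B_c$ from the identity map is comparable to $|a|$ for each $l\ge1$.

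For $\fn'$ we need a larger group. Let $\widetilde W'$ be the universal cover of the component of $W'$ containing $x$, with deck group $\Gamma$. The fields of $\fn'$ are complete on $\widetilde W'$, since each flow line has constant speed and projects into a compact set. So they generate an action of a simply connected nilpotent group $N'$, and this action is normalized by $\Gamma$. Let $\widehat H$ be the closure of $\Gamma N'$ in the Lie group $\Isom(\widetilde W',k')$, and put
\[
\Omega=\Gamma\backslash\widehat H.
\]
Since $\widehat H$ acts properly and orbit closures in $W'$ are compact, $\Omega$ is compact. Hence it carries a unique right-invariant probability measure $d\omega$. We regard $\omega=\Gamma\hat b$ as the local isometry $\widetilde W'\to W'$ obtained by following $\hat b$ with the projection.

Fix a lift $E:\bB_x(s)\to\widetilde W'$ of $\exp_x$. An embedding $b:\bB_x(s/2)\to\bB_x(s)$ \emph{represents} $\omega$ if $\exp_x\circ b=\omega\circ E$. Let $H_x(\sigma)$ be the set of all representatives whose $C^1$-distance from the inclusion is at most $\sigma$.

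Representatives are $k'$-isometries. So all $C^l$-distances of $b$ from the inclusion are bounded linearly by the distance of the $1$-jets at any one point. A germ of a representative whose $1$-jet is close to that of the identity extends to $\bB_x(s/2)$, and products and inverses are understood through this extension. For small $\sigma$, products and inverses of elements of $H_x(\sigma)$ lie in $H_x(C\sigma)$. Two representatives of the same $\omega$ differ on the left by a deck transformation. If $a\in N'$ is near $e$ and $b$ represents $\omega$, then $ba$ represents $\omega a$.

\begin{proposition}[Closeness of the local actions]\label{prop-key}
Under the assumptions of Theorem \ref{thm-stab}, the following hold for large $i$ and all $x\in(W_i\cap W_i')^s$.
\begin{enumerate}[\rm(a)]
\item Every $\omega\in\Omega$ has a representative in $H_x(\epsilon_i)$, where $0<\epsilon_i\to0$ does not depend on $x$.
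\item Given $\sigma_i\to0$, there is a continuous map $\theta_x:H_x(\sigma_i)\to N_x$ with $\sup|\theta_x|=o(1)$ such that $\theta_x(b_1b_2)=\theta_x(b_1)\theta_x(b_2)$ whenever both sides are defined, and $\theta_x(\gamma)$ acts as $\gamma$ for every deck transformation $\gamma\in H_x(\sigma_i)$.
\end{enumerate}
\end{proposition}

We prove this in the next section.

\begin{proof}[Proof of Theorem \ref{thm-stab}]
Take $\sigma_i=\sqrt{\epsilon_i}$. For $\omega\in\Omega$ choose a representative $b\in H_x(C\epsilon_i)$ and put
\[
T_\omega=\theta_x(b)^{-1}\circ b\quad\text{on }\bB_x(s/4).
\]
By (b), this does not depend on $b$. The maps $T_\omega$ depend continuously on $\omega$ and are $o(1)$-close to the identity in every $C^l$-norm. Let $\tilde\Phi_x(v)$ be the center of mass, with respect to $k$ and $d\omega$, of the points $T_\omega(v)$; see \cite{GK}. By the implicit function theorem, $\tilde\Phi_x$ is also $o(1)$-close to the identity in every $C^l$-norm.

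For $a\in N'$ near $e$ we have $T_\omega\circ a=\theta_x(a)\circ T_{\omega a}$. As $\theta_x(a)$ is a $k$-isometry and $d\omega$ is right-invariant,
\[
\tilde\Phi_x\circ a=\theta_x(a)\circ\tilde\Phi_x.
\]
The restriction of $\theta_x$ to $N'$ is a continuous local homomorphism, hence smooth. Differentiating in $a$ gives $(\tilde\Phi_x)_*\fn'\subset\fn$.

We next check independence of the choices. Changing $E$ translates $\Omega$ on the right, which does not affect $\tilde\Phi_x$. Suppose that $\theta_1,\theta_2$ both have the properties in (b) on $H_x(\sigma_i/C)$, and put
\[
\mu=\sup_{b\in H_x(\epsilon_i)}\|\log\theta_1(b)-\log\theta_2(b)\|.
\]
By (a), for $b\in H_x(\epsilon_i)$ we can write $b^2=\gamma b'$ with $b'\in H_x(\epsilon_i)$ and a deck transformation $\gamma\in H_x(C\epsilon_i)$. The elements $\theta_1(\gamma)$ and $\theta_2(\gamma)$ are small and act in the same way, so they are equal. Call this element $\lambda$. Then
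\[
2\log\theta_j(b)=\log\big(\lambda\,\theta_j(b')\big),\qquad j=1,2.
\]
Near the origin, left multiplication by $\lambda$ is $(1+o(1))$-Lipschitz in exponential coordinates. Hence $2\mu\le(1+o(1))\mu$, and $\mu=0$.

If $y=\exp_xv$ with $v$ small, then $\tau_v$ identifies all the objects at $y$ with those at $x$, and it changes norms by a bounded factor. By the uniqueness just proved, it identifies $\theta_y$ with $\theta_x$ on $H_y(\epsilon_i)$. So $\tilde\Phi_x\circ\tau_v=\tau_v\circ\tilde\Phi_y$ near $0$.

It follows that $Y(x)=\tilde\Phi_x(0)\in T_xM$ is a smooth vector field on $(W\cap W')^s$, and that $\tilde\Phi_x$ lifts $\exp Y$ near $0$. Thus $Y=o(1)$ in every $C^l$-norm, and $\exp Y$ carries $\fn'$ into $\fn$.

Finally, carry out this construction with $s/4$ in place of $s$. Multiply $Y$ by a cut-off function with bounded derivatives that is supported in $(W\cap W')^{s/4}$ and equals $1$ on $(W\cap W')^{s/2}$. For $0\le t\le1$ the maps $\exp(tY)$ are then local diffeomorphisms of $M$ homotopic to the identity, and hence diffeomorphisms. This proves the theorem, and shows that $\Phi_i$ is isotopic to the identity.
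\end{proof}

\section{Closeness of the local actions}\label{sec-close}

This section proves Proposition \ref{prop-key}. An isometry is controlled by its $1$-jet at one point, so we may work near a regular orbit even if $x$ is singular. We use the following known results.

\begin{theorem}[{Fukaya \cite[\S3]{Fu}}]\label{thm-fukaya}
Let $x_i\in M_i$, and identify $T_{x_i}M_i$ isometrically with $\mathbb R^n$. After passing to a subsequence, $(M_i,h_i,x_i)$ converges to a pointed space $X$, and the maps $\exp_{x_i}$ converge to a map $\pi_\infty:\bB(1)\to X$, which is the quotient map of a local Lie group of isometries. In particular, on the dense open set of principal orbits, $\pi_\infty$ is a smooth submersion onto an open subset of $X$ that is an $m$-manifold.
\end{theorem}

\begin{theorem}\label{thm-groups}
Let $N$ and $N_1$ be simply connected nilpotent Lie groups.
\begin{enumerate}[\rm(a)]
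\item \textup{(Malcev; \cite[Theorem 2.11]{Ra})} A homomorphism from a lattice of $N_1$ to $N$ extends uniquely to a continuous homomorphism $N_1\to N$.
\item \textup{(Auslander \cite{Au})} If $K\subset\operatorname{Aut}(N)$ is compact and $\Pi\subset N\rtimes K$ is discrete and cocompact, then $\Pi\cap N$ is a lattice in $N$ and has finite index in $\Pi$.
\item \textup{(Mostow; \cite[Theorem 3.3]{Ra})} A cocompact lattice of a connected solvable Lie group meets the nilradical in a cocompact lattice.
\end{enumerate}
\end{theorem}

The index in (b) is bounded in terms of $\dim N$. Indeed, the finite group $\Pi/(\Pi\cap N)\subset K$ acts faithfully on $N/[N,N]$ and preserves a lattice there.

It suffices to prove Proposition \ref{prop-key} along some subsequence of an arbitrary sequence $x_i\in(W_i\cap W_i')^s$. The uniformity in $x$ then follows by contradiction. So assume that Theorem \ref{thm-fukaya} applies and that $k_i,k_i'$ converge smoothly on $\bB(s)$ to $k_\infty,k'_\infty$. Assume also that orthonormal bases of $\fn_{x_i}$ converge smoothly. Their limits span a nilpotent Lie algebra $\fn_\infty$ of $k_\infty$-Killing fields, of dimension $n-m$. Because the orbits of $\fn_i$ have diameter $o(1)$, the map $\pi_\infty$ is constant on the orbits of $\fn_\infty$.

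On a dense open set the orbits of $\fn_\infty$ have locally constant dimension. At a point $z$ of this set the isotropy is trivial. To see this, let $\xi\in\fn_\infty$ vanish at $z$. Then $\operatorname{ad}\xi$ is nilpotent, and it is skew for the $k_\infty$-norm of $1$-jets at $z$. So it is zero, and $\nabla\xi(z)$ vanishes on the tangent space of the orbit. It also induces zero on the normal space, since the flow of $\xi$ preserves each nearby orbit. Being skew, $\nabla\xi(z)$ vanishes, and so $\xi=0$.

Fix such a point $z\in\bB(s/10)$ at which $\pi_\infty$ is a submersion. Take a small $m$-disc $D$ centered at $z$, transverse to the orbits, whose closure is embedded by $\pi_\infty$. Write $N=N_{x_i}$. For small $c>0$, the map $(a,w)\mapsto a\cdot w$ is a diffeomorphism of $B_c\times D$ onto a neighborhood $Q$ of $z$, with bounds uniform in $i$. We call the sets $B_c\cdot w$ \emph{plaques}, and denote by $p:Q\to D$ the projection along them. Since $\pi_\infty$ is injective on $\bar D$,
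\begin{equation}\label{transversal}
v,v'\in Q,\quad d(\exp_{x_i}v,\exp_{x_i}v')=o(1)\quad\Longrightarrow\quad|p(v)-p(v')|=o(1).
\end{equation}

\begin{lemma}\label{lem-tube}
After shrinking $c$ and $D$ independently of $i$, the following hold for large $i$.
\begin{enumerate}[\rm(a)]
\item The set $U=\exp_{x_i}(Q)$ fibers over $D$, and the fibers are compact orbits of $\fn$. Its universal cover is $N\times D$, which contains $Q$ as $B_c\times D$. The metrics $k$ and $k'$ on $N\times D$ are uniformly equivalent to the product metric.
\item Let $\Pi$ be the deck group of $N\times D\to U$. Then $\Lambda=\Pi\cap N$ has finite index in $\Pi$ and is $o(1)$-dense in $N$.
\item An element of $\Pi$ whose $1$-jet at $z$ is $o(1)$-close to that of the identity belongs to $\Lambda$ and has norm $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The metrics $k_i$ induce quotient metrics on $D$, which converge smoothly. For a small fixed $c'>0$, a deck transformation $\gamma$ with $d(\gamma z,z)<c'$ induces an isometry $\bar\gamma$ from a fixed smaller disc $D'$ into $D$. The points $w$ and $\bar\gamma w$ lie over the same orbit in $M_i$. By \eqref{transversal} and induction, all positive iterates of $\bar\gamma$ are defined on $\frac12D'$ and move its points by $o(1)$, uniformly in the exponent.

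The closure of the forward orbit of $z$ under $\bar\gamma$ is compact, so $\bar\gamma$ maps it onto itself and fixes its circumcenter. All powers of the differential of $\bar\gamma$ at this point are $o(1)$-close to the identity. Since $O(m)$ has no small subgroups, $\bar\gamma$ is the identity. Thus $\gamma$ preserves each plaque near $z$.

Shrink $Q$ so that its diameter is much smaller than $c'$. Then points in or near $Q$ with the same image in $M_i$ lie on the same plaque. The image of a point of $B_c\cdot w$ is $o(1)$-close to the image of $w$. It is therefore also the image of a point $o(1)$-close to $w$, necessarily on the same plaque. So the image of the plaque equals the image of a compact piece of it of size $o(1)$. This image is open and closed in the orbit, and hence is the whole orbit.

It follows that $p$ descends to a proper submersion $U\to D$ whose fibers are orbits. The group $N$ acts on the universal cover of $U$. It acts transitively and locally freely on each fiber, and the fibers there are simply connected. This identifies the cover with $N\times D$. The assertion on metrics holds on $Q$, and hence everywhere, because $k$ is $N$-invariant and $k'$ is uniformly equivalent to $k$. This proves (a).

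The group $\Pi$ preserves each fiber and normalizes $N$. Restriction to $N\times\{z\}$ embeds it in $N\rtimes K$, where $K$ is the group of automorphisms preserving the induced metric. Suppose that $\gamma\in\Pi$ acts on this fiber as $a\in N$. Then the isometry $a^{-1}\gamma$ fixes the fiber pointwise and preserves $p$, so $\gamma=a$ everywhere. We have shown that the fiber $\Pi\backslash N$ has intrinsic diameter $o(1)$. Now (b) follows from Theorem \ref{thm-groups}(b) and the bound on the index.

In (c), the $K$-component of the element has bounded order and is $o(1)$-close to the identity. So it is trivial.
\end{proof}

We now bring in $\fn'$. By \eqref{transversal}, an orbit of $\fn'$ that meets $p^{-1}(\frac12D)\subset U$ stays in a compact subset of $U$, and $p$ varies by $o(1)$ on it. Let $\widetilde U'\subset N\times D$ be the union of the lifted orbits that meet $N\times\frac12D$. This is a connected open set, on which both $\Pi$ and $N'$ act. Let $H$ be the closure of $\Pi N'$ in $\Isom(\widetilde U',k')$, and let $H_0$ be its identity component. Every element of $H$ changes $p$ by $o(1)$. As $H$ acts properly, the discrete subgroup $\Lambda$ is cocompact in $H$.

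\begin{lemma}\label{lem-hom}
We have $H=\Pi H_0$, and there is a continuous homomorphism $\theta:\Lambda H_0\to N$ that is the identity on $\Lambda$.
\end{lemma}

\begin{proof}
The group $\Lambda N'$ is solvable and has finite index in $\Pi N'$, so $H_0$ is solvable. Since $H_0$ is open in $H$, the group $\Lambda\cap H_0$ is a cocompact lattice in $H_0$. The nilradical $P$ of $H_0$ contains the image of $N'$. By Theorem \ref{thm-groups}(c), $\Lambda\cap P$ is cocompact in $P$, so $\Pi P$ is closed. Hence $H=\Pi P$, and $H_0=P$ is nilpotent.

The preimage of $\Lambda\cap H_0$ in the universal cover of $H_0$ is a lattice, and it maps onto $\Lambda\cap H_0\subset N$. Extend this map by Theorem \ref{thm-groups}(a). The extension is trivial on the kernel of the covering, so it gives $\theta:H_0\to N$. By uniqueness, $\theta(\lambda b\lambda^{-1})=\lambda\theta(b)\lambda^{-1}$ for $\lambda\in\Lambda$. Thus $\theta(\lambda b)=\lambda\theta(b)$ defines the required homomorphism.
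\end{proof}

Choose $\epsilon=o(1)$ such that $\Lambda\bar B_\epsilon=N$, and set
\[
\Sigma=\{b\in\Lambda H_0:\ bz\in\bar B_\epsilon\times D\}.
\]
The set $\Sigma$ is compact, and its elements move $z$ by $o(1)$. Moreover $\Lambda H_0=\Lambda\Sigma$ and $H=\Pi\Sigma$.

\begin{lemma}\label{lem-small}
For $b\in\Sigma$ we have $|\theta(b)|=o(1)$, and the $1$-jet of $b$ at $z$ is $o(1)$-close to that of the identity.
\end{lemma}

\begin{proof}
Write $b^2=\lambda b'$ with $\lambda\in\Lambda$ and $b'\in\Sigma$. Both $b^2$ and $b'$ move $z$ by $o(1)$, so $|\lambda|=o(1)$. We have
\begin{equation}\label{square}
2\log\theta(b)=\log\big(\lambda\,\theta(b')\big).
\end{equation}
Let $\fn^1\supset\fn^2\supset\cdots$ be the lower central series of $\fn^1=\fn_{x_i}$. Let $\mu_l$ be the maximum over $b\in\Sigma$ of the norm of $\log\theta(b)$ in $\fn^1/\fn^{l+1}$. It is finite because $\Sigma$ is compact, and $\mu_0=0$.

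By the Baker-Campbell-Hausdorff formula, the right side of \eqref{square} is the sum of $\log\theta(b')$, of $\log\lambda$, and of brackets that each contain $\log\lambda$. Modulo $\fn^{l+1}$, these brackets depend on $\log\theta(b')$ only through its class modulo $\fn^l$. Since the bracket is uniformly bounded,
\[
2\mu_l\le\mu_l+o(1)\,(1+\mu_{l-1})^n.
\]
By induction $\mu_l=o(1)$ for all $l\le n$. This is the first assertion.

Now let $\lambda\in\Lambda\cap B_c$, and write $b\lambda=\lambda'b'$ with $\lambda'\in\Lambda$ and $b'\in\Sigma$. Then $\theta(b)\lambda=\lambda'\theta(b')$. Writing $\approx$ for distance $o(1)$, we get
\[
b\lambda z=\lambda'b'z\approx\lambda'z\approx\lambda'\theta(b')z=\theta(b)\lambda z\approx\lambda z.
\]
Consider any limit, near $z$, of elements of $\Sigma$ as $i\to\infty$. It is a $k'_\infty$-isometry that preserves $p$. Since $\Lambda$ is $o(1)$-dense, it also fixes the plaque through $z$ pointwise. Its differential at $z$ is then unipotent and orthogonal, so the limit is the identity. This gives the second assertion.
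\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Let $\pi_U:N\times D\to U$ be the projection. The germs at $z$ of the maps $\omega\circ E$, $\omega\in\Omega$, are exactly the germs of the maps $\pi_U\circ b$, $b\in H$. Indeed, each family is the closure of the set of germs obtained by flowing along $N'$ and projecting to $M_i$.

Since $H=\Pi\Sigma$, each $\omega$ is represented near $z$ by an element of $\Sigma$. By Lemma \ref{lem-small}, this germ extends to an element of $H_{x_i}(o(1))$. This proves (a).

Conversely, an element $b\in H_{x_i}(\sigma_i)$ agrees near $z$ with a unique element of $H$. This correspondence is continuous and multiplicative. Write $b=\gamma b'$ with $\gamma\in\Pi$ and $b'\in\Sigma$. By Lemmas \ref{lem-small} and \ref{lem-tube}(c), we have $\gamma\in\Lambda$ and $|\gamma|=o(1)$. Hence $b\in\Lambda H_0$, and $\theta_{x_i}(b):=\theta(b)=\gamma\theta(b')$ has norm $o(1)$.

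If $b$ is a deck transformation, then it lies in $\Pi$, and so in $\Lambda$. The $k$-isometries $\theta(b)$ and $b$ then agree near $z$, and therefore on $\bB(s/2)$. This proves (b).
\end{proof}

\section{Smoothing that preserves local symmetries}\label{sec-smooth}

To apply Theorem \ref{thm-stab} we must replace $g$ and $g'$ by metrics with bounded derivatives, while keeping $\fn'$ Killing.

Let $g,h$ be metrics on $M$ and let $0<\kappa\le10^{-3}$. We call $h$ a \emph{$(\kappa,r)$-model} of $g$ if $|\sec(h)|\le\kappa r^{-2}$ and the following hold in the tangent balls of $h$, for all $x$ and all $|v|\le r$:
\begin{enumerate}
\item[(M1)] every path from $0$ to $v$ in $\bar\bB_x(r)$ has $g$-length at least $|v|-\kappa r$;
\item[(M2)] some path from $0$ to $v$ in $\bB_x(2r)$ has $g$-length at most $|v|+\kappa r$.
\end{enumerate}

We recall the standard estimates for the Ricci flow (\cite{BMR}, \cite{Sh}). If $|\sec|\le\kappa r^{-2}$ initially and $\kappa\le c(n)$, then the flow exists up to time $r^2$. It keeps $|\sec|\le C(n)\kappa r^{-2}$ and changes the metric by a factor of at most $e^{C(n)\kappa}$. At time $r^2$,
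\begin{equation}\label{shi}
|\nabla^l\Rm|\le A_l\,r^{-2-l}\qquad(l\ge0).
\end{equation}
From now on $A_l=A_l(n)$ denote these constants.

\begin{theorem}\label{thm-smooth}
There are $\delta_0>0$, $\beta\ge20$ and $C_*$, depending only on $n$, with the following property. Put $R=10^4\beta$. Let $(M,g)\in\cR(n,\delta,\rho)$ with $0<\delta\le\delta_0$, and let $r_j=\rho R^{-1}\beta^{-j}$. Then there are metrics $h_j$, $j\ge0$, on $M$ such that:
\begin{enumerate}[\rm(a)]
\item $h_j$ is a $(C_*\delta,r_j)$-model of $g$ and satisfies \eqref{shi} with $r=r_j$;
\item $\frac12h_{j+1}\le h_j\le2h_{j+1}$, and $|\nabla^lh_j|\le C(n,l)r_j^{-l}$ with respect to $h_{j+1}$;
\item for all large $j$, the metric $h_j$ is the Ricci flow of $g$ at time $r_j^2$;
\item every isometry of $g$, and every locally constant sheaf of Killing fields of $g$, preserves all the $h_j$.
\end{enumerate}
\end{theorem}

\subsection{Three lemmas}

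\begin{lemma}\label{lem-dist}
Let $h$ be a $(\kappa,1)$-model of $g$, and pull both metrics back by a local diffeomorphism $Z\to M$. Let $L\ge1$, and assume that the closed $h$-ball of radius $2L+3$ about $p\in Z$ is compact. If $d_g(p,q)\le L$ or $d_h(p,q)\le L$, then $|d_g(p,q)-d_h(p,q)|\le4\kappa L$.
\end{lemma}

\begin{proof}
Suppose that $d_h(p,q)\le L$. Cut a minimal $h$-geodesic into at most $2L$ pieces of length at most $1$. Replace each piece by the exponential image of the path given by (M2). This shows $d_g\le d_h+2\kappa L$.

Suppose that $d_g(p,q)\le L$. Cut an almost minimal $g$-path into at most $4L$ pieces of $g$-length at most $\frac12$. By (M1), the projection of a piece of length $\ell$ lifts to the tangent ball at its initial point, and the lift stays in $\bar\bB(\ell+\kappa)$. By uniqueness of lifts, the piece is the exponential image in $Z$ of that lift. Treating the pieces in order, we remain in the given compact ball, and we obtain $d_h\le d_g+4\kappa L$.

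The lemma follows by applying the inequality that belongs to the smaller of the two distances.
\end{proof}

\begin{lemma}\label{lem-inj}
There is $\vartheta(n)>0$ with the following property. Suppose that a closed ball $\bar B_{10L}(p)$ in a Riemannian $n$-manifold is compact, has $|\sec|\le\vartheta L^{-2}$, and is $\vartheta L$-close to $B^n_{10L}(0)$ in the Gromov-Hausdorff distance. Then the injectivity radius is at least $L$ on $B_L(p)$.
\end{lemma}

\begin{proof}
Suppose that $q\in B_L(p)$ and that two distinct points of $\bB_q(L)$ have the same image $q'$. By lifting geodesics from $q'$, we see that every point of $B_L(q')$ has two preimages in $\bB_q(2L)$. So the pulled-back volume of $\bB_q(2L)$ is at least $\vol B_{2L}(q)+\vol B_L(q')$. For small $\vartheta$, all three volumes are almost Euclidean, by the curvature bound and by volume convergence \cite{Co}. This is a contradiction.
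\end{proof}

Fix a smooth radial probability density $\varphi$ with compact support in $B_1^n(0)$. For a metric $h$ and a locally bounded Borel function $F$, define
\[
\cS F(q)=\int_{T_q}F(\exp_qv)\,\varphi(v)\,dv.
\]

\begin{lemma}\label{lem-moll}
Assume that $h$ satisfies \eqref{shi} with $r=1$, that $|\sec|\le\kappa\le10^{-3}$, and that the injectivity radius is at least $10$ on $B_1(q)$.
\begin{enumerate}[\rm(a)]
\item For $l\ge1$ we have $|\nabla^l\cS F|(q)\le C(n,l)\operatorname{osc}_{B_2(q)}F$.
\item Suppose that $F:B_2(q)\to\mathbb R^n$ changes distances by at most $\sigma\le1$. Then $|\cS F(q)-F(q)|\le C(n)(\sigma+\kappa)$, and $d(\cS F)_q$ is within $C(n)(\sigma+\kappa)$ of a linear isometry.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\cS$ preserves constants, and its kernel has bounded derivatives. This gives (a).

In (b), the map $F\circ\exp_q$ changes Euclidean distances by at most $C(\sigma+\kappa)$. By polarization, it is within $C(\sigma+\kappa)$ of a Euclidean isometry. In view of (a), it is enough to consider $F=\exp_q^{-1}$. Then $\cS F(q)=0$ by symmetry. To differentiate, move $q$ and transport $v$ in parallel. The resulting Jacobi field has vanishing initial derivative, and comparison gives $|d(\cS F)_q-\mathrm{id}|\le C\kappa$.
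\end{proof}

\subsection{Construction of the models}

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
Since $g$ is smooth and $M$ is closed, the metrics in (c) satisfy (a) for all large $j$. They satisfy (b) by the derivative estimates on the time interval $[r_{j+1}^2,r_j^2]$. We construct the remaining metrics by downward induction.

Rescale so that $r_{j+1}=1$. Assume that $h=h_{j+1}$ is a $(\kappa,1)$-model satisfying \eqref{shi}, where $\kappa$ and $\delta$ are small in terms of $n$ and $\beta$. Balls refer to $h$. The constants $C,C_0,C_l$ below do not depend on $\beta$, while $C'$ may.

\smallskip
\emph{Step 1. A flat metric on a rewinding.}
Fix $x\in M$ and a $(\delta,R)$-rewinding $(\hat V,\hat x)$ at $x$. By Lemma \ref{lem-dist} applied on $M$, we have $\bar B_{R/2}(x)\subset V$. So $\bar B_{R/2}(\hat x)$ is compact. By the same lemma on $\hat V$, the ball $B_{500\beta}(\hat x)$ is $C(\kappa+\delta)R$-close to a Euclidean ball. By Lemma \ref{lem-inj}, the injectivity radius of $h$ is at least $50\beta$ on $B_{50\beta}(\hat x)$.

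Put $\varepsilon=3\delta R$ and $B=B_{45\beta}(\hat x)$. By \eqref{reif} there is a Borel map $u:B_{50\beta}(\hat x)\to\mathbb R^n$ that changes $g$-distances by at most $\varepsilon$. On balls of radius $2$ it changes $h$-distances by at most $\varepsilon+16\kappa$. By Lemma \ref{lem-moll}, the map $\bar u=\cS u$ has bounded derivatives on $B$, its differential is within $C(\kappa+\varepsilon)$ of an isometry, and
\begin{equation}\label{ubar}
|\bar u-u|\le C_0(\kappa+\varepsilon).
\end{equation}
Let $g_0$ be the pull-back of the Euclidean metric by $\bar u$. It is a flat metric on $B$.

\smallskip
\emph{Step 2. A metric that does not depend on $u$.}
Let $d$ denote the $g$-distance of $\hat V$. For $q\in B$, points $w_0,\dots,w_n\in B_1(q)$ and $1\le a,b\le n$, put
\begin{align*}
G_{ab}&=\tfrac12\big(d(w_0,w_a)^2+d(w_0,w_b)^2-d(w_a,w_b)^2\big),\\
F_a&=\tfrac12\big(d(w_0,\cdot)^2-d(w_a,\cdot)^2\big).
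\end{align*}
When $(G_{ab})$ has an inverse $(G^{ab})$, define
\[
Q_w=\sum_{a,b}G^{ab}\,d(\cS F_a)\otimes d(\cS F_b).
\]
Fix a smooth $O(n)$-invariant probability density $\psi$ on $(B_1^n(0))^{n+1}$, with compact support in the set where the Gram matrix of $v_1-v_0,\dots,v_n-v_0$ exceeds $\frac12I$. Define
\begin{equation}\label{sharp}
h^\sharp(q)=\int_{(T_q)^{n+1}}Q_{(\exp_qv_0,\dots,\exp_qv_n)}(q)\,\psi(v)\,dv.
\end{equation}
By Lemma \ref{lem-dist}, $(G_{ab})\ge\frac14I$ on the support of $\psi$.

Formula \eqref{sharp} uses $d$ only between points of $B_2(q)$. By Lemma \ref{lem-dist}, these distances are realized by paths in $B_{10}(q)$. If $y\in M$ is the image of $q$, then $h^\sharp(q)$ can therefore be computed from the pull-backs of $g$ and $h$ to $\bB_y(20)$. Hence $h^\sharp$ is a tensor on $M$, and it does not depend on the rewinding.

\smallskip
\emph{Step 3. The curvature of $h^\sharp$.}
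Put $e_a=u(w_a)-u(w_0)$. By the choice of $u$,
\[
G_{ab}=\langle e_a,e_b\rangle+O(\varepsilon),\qquad F_a=\langle u,e_a\rangle+\mathrm{const}+O(\varepsilon)\quad\text{on }B_2(q).
\]
Without the error terms, $Q_w$ would equal $g_0$ exactly, because $e_1,\dots,e_n$ is a basis. So Lemma \ref{lem-moll}(a) gives $|\nabla^l(Q_w-g_0)|(q)\le C_l\varepsilon$ for all $l\ge0$.

Written as an integral in $w$, formula \eqref{sharp} has a kernel of total mass $1$ whose derivatives in $q$ are bounded. Hence $h^\sharp$ is smooth, and
\begin{equation}\label{flat}
|\nabla^l(h^\sharp-g_0)|\le C_l\varepsilon\quad\text{on }B,\qquad l\ge0.
\end{equation}
Thus $h^\sharp$ is a metric, and $|\sec(h^\sharp)|\le C\varepsilon$. This bound does not involve $\kappa$.

\smallskip
\emph{Step 4. The next model.}
Let $h_j$ be the Ricci flow of $h^\sharp$ at time $\beta^2$. It satisfies \eqref{shi} with $r=\beta$, has $|\sec|\le C'\delta$, and differs from $h^\sharp$ by a factor of at most $e^{C'\delta}$. By \eqref{flat}, all derivatives of curvature are bounded at time $0$. They remain bounded along the flow, and (b) follows. Also $h_j$ differs from $h$ by a factor of at most $e^{C'(\kappa+\delta)}$. So Lemma \ref{lem-inj} shows that its injectivity radius at $\hat x$ is at least $3\beta$.

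Let $q$ lie in the $h_j$-ball of radius $3\beta$ about $\hat x$. The map $\bar u$ sends a minimal $g_0$-geodesic from $\hat x$ to $q$ to a straight segment. Hence $d_{g_0}(\hat x,q)=|\bar u(q)-\bar u(\hat x)|$. Together with \eqref{ubar} and \eqref{flat}, this gives
\[
|d_{h_j}(\hat x,q)-d_g(\hat x,q)|\le2C_0\kappa+C'\delta.
\]
This implies (M1). It also implies (M2), because a minimal $g$-path from $\hat x$ to a point at $h_j$-distance at most $\beta$ cannot leave the $h_j$-ball of radius $2\beta$.

So $h_j$ is a $(2C_0\kappa/\beta+C'\delta,\beta)$-model. Choose $\beta=\max\{20,4C_0\}$, then $C_*=2C'$, and finally $\delta_0$ small. The value $\kappa=C_*\delta$ is then preserved by the induction.

It remains to prove (d). On the universal cover of $M$, formula \eqref{sharp} commutes with every common isometry of $g$ and $h$. The Ricci flow preserves isometries, by the uniqueness of complete solutions of bounded curvature \cite{CZ}. Hence every isometry of the lift of $g$ preserves the lifts of all the $h_j$. A locally constant sheaf of Killing fields lifts to global, complete Killing fields, and (d) follows.
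\end{proof}

By Theorem \ref{thm-smooth}(b), lengths for $h_0$ and $h_j$ differ by a factor of at most $2^j$. Lemma \ref{lem-dist} then gives, on $M$,
\begin{equation}\label{modulus}
d_g\le r_j\ \Longrightarrow\ d_{h_0}\le2^{j+1}r_j,\qquad\quad d_{h_0}\le2^{-j}r_j\ \Longrightarrow\ d_g\le2r_j.
\end{equation}
Since $\beta>2$, the identity map $(M,g)\to(M,h_0)$ and its inverse have moduli of continuity that depend only on $n$ and $\rho$.

\subsection{Comparing the models of two metrics}

The models of nearby metrics need not be close as tensors. They become comparable after a diffeomorphism.

\begin{proposition}\label{prop-compare}
There is $0<\eta(n)\le\delta_0$ with the following property. Let $g'$ be $\eta$-near $g$ at scale $r$, and let $Rt\le r\le\beta Rt$. Let $h$ and $h'$ be $(C_*\eta,t)$-models of $g$ and $g'$, both satisfying \eqref{shi} at scale $t$. Then there is a diffeomorphism $\Psi=\Psi(h,h',t)$ of $M$, homotopic to the identity, such that $d_g(\Psi(x),x)\le t$ and
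\[
\tfrac12h\le\Psi^*h'\le2h,\qquad|\nabla^l(\Psi^*h')|\le C(n,l)\,t^{-l}\quad\text{with respect to }h.
\]
\end{proposition}

\begin{proof}
Rescale so that $t=1$. Fix $x$, and let $(\hat V,\hat x)$ be a rewinding as in the definition of nearness. As long as it exists, the lift from $\hat x$ of a path of $g'$-length less than $r/2$ stays in the compact $g$-ball of radius $(\frac12+\eta)r$. So the whole path lifts, and $V$ contains the $g'$-ball of radius $r/2$ about $x$.

We can now argue as in Step 1 above for both metrics. The distance functions of $g,g',h,h'$ differ by at most $C\eta$ on $B_{1000}(\hat x)$. Both $h$ and $h'$ have injectivity radius at least $50$ on $B_{40}(\hat x)$.

For $q\in B_{10}(\hat x)$, let $\hat\Psi(q)$ be the $h'$-center of mass of the measure $(\exp_q)_*(\varphi\,dv)$. Let $y\in M$ be the image of $q$, and let a prime refer to $h'$. Then $(\exp'_q)^{-1}\circ\exp_q$ is the unique continuous lift of $\exp_y:\bB_y(1)\to M$ through $\exp'_y$ that fixes $0$. So the center of mass can be computed in $T_yM$, without reference to $\hat V$. Therefore $\hat\Psi$ is the lift of a globally defined map $\Psi(y)=\exp'_yY(y)$, where $Y$ is a vector field. This map is homotopic to the identity.

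Put $F_p=(\exp'_p)^{-1}$. The point $\hat\Psi(q)$ is the solution $p$ near $q$ of $\cS F_p(q)=0$. The left side has bounded derivatives of all orders, when $q$ is measured by $h$ and $p$ by $h'$. Its covariant derivative in $p$ is $-\mathrm{id}+O(\eta)$. By Lemma \ref{lem-moll}(b), its value at $p=q$ is $O(\eta)$, and its derivative in $q$ is within $C\eta$ of an isometry. By the implicit function theorem,
\begin{equation}\label{displace}
d_{h'}(\hat\Psi(q),q)\le C\eta,
\end{equation}
the differential of $\hat\Psi$ is within $C\eta$ of an isometry from $h$ to $h'$, and its higher derivatives are bounded. Thus $\Psi$ is a local diffeomorphism homotopic to the identity. Hence it is a diffeomorphism, and it satisfies the stated bounds.
\end{proof}

\begin{lemma}\label{lem-isotopy}
After decreasing $\eta(n)$, the following holds. Let $(M,g)\in\cR(n,\eta,\rho)$, and suppose that $g'$ is $\eta$-near $g$ at every scale $r\le Rr_j$. Let $h_l$ and $h_l'$, $l\ge j$, be the models of $g$ and $g'$ at scale $r_l$ given by Theorem \ref{thm-smooth}. Then $\Psi_j=\Psi(h_j,h_j',r_j)$ is isotopic to the identity.
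\end{lemma}

\begin{proof}
Put $\Psi_l=\Psi(h_l,h_l',r_l)$ and rescale so that $r_l=1$. Lift $\Psi_l$ and $\Psi_{l+1}$ to the rewinding used for $\Psi_l$. Use normal coordinates of $h_l$ in the source and of $h_l'$ in the target. Both lifts have $C^2$-norm at most $C(n)$, by Theorem \ref{thm-smooth}(b). By \eqref{displace} they differ by at most $C\eta$. Interpolation shows that their $C^1$-distance is at most $C\sqrt\eta$.

The homotopy along the short $h_l'$-geodesics between the lifts descends to $M$ and consists of local diffeomorphisms. So it is an isotopy from $\Psi_l$ to $\Psi_{l+1}$.

Now let $l\to\infty$. By Theorem \ref{thm-smooth}(c), in dilated local coordinates $r_l^{-2}h_l$ and $r_l^{-2}h_l'$ converge smoothly to two metrics with constant coefficients. For such metrics the center of mass construction gives the identity. Hence $\Psi_l\to\mathrm{id}$ in $C^1$, and $\Psi_l$ is isotopic to the identity for large $l$.
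\end{proof}

\section{Existence, uniqueness and maximality of the canonical structure}\label{sec-main}

Fix $\eta=\eta(n)$ as in Proposition \ref{prop-compare} and Lemma \ref{lem-isotopy}, and take $\delta=\delta(n)$ much smaller than $\eta$. Let $(M_i,g_i)$ be as in Theorem \ref{thm-exist}, and let $h_{i,j}$ be the models given by Theorem \ref{thm-smooth}. Rescale so that $r_0=1$, and put $h_i=h_{i,0}$.

The metrics $h_i$ satisfy \eqref{regular}. By \eqref{modulus} and the Arzel\`a-Ascoli theorem, for any base points a subsequence of the identity maps $(M_i,h_i)\to(M_i,g_i)$ converges to a homeomorphism between pointed limits. Hence $(M_i,h_i)$ also collapses to dimension $m$. Admissibility below refers to $h_i$.

\subsection{Construction of the structure}

We use the local construction of Cheeger, Fukaya and Gromov in the following form.

\begin{theorem}[{\cite{Fu}, \cite[\S\S2--4]{CFG}}]\label{thm-cfg}
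Let $(M_i,h_i,x_i)$ satisfy \eqref{regular} and converge to a pointed space $X'$ of dimension $m$. After passing to a subsequence, there are open sets $W_i\supset B_3(x_i)$ and pure nilpotent Killing structures $(\fn_i,k_i)$ of dimension $n-m$ on $W_i$, such that $k_i-h_i\to0$ in every $C^l$-norm and the orbits are compact infra-nilmanifolds of diameter $o(1)$.

If $X'$ is compact, one can take $W_i=M_i$ and $(\fn_i,k_i)$ invariant under $\Isom(M_i,h_i)$. The orbits are then the fibers of continuous surjective $o(1)$-Gromov-Hausdorff approximations $M_i\to X'$.
\end{theorem}

These structures descend from an affine fibration of the frame bundle over its limit, which is a manifold. The construction in \cite{CFG} is equivariant for a compact group that acts on both spaces with small equivariant Gromov-Hausdorff distance. For compact $X'$ this applies to $\Isom(M_i,h_i)\times O(n)$, because the approximating maps from $\Isom(M_i,h_i)$ to its limit group can be taken to be homomorphisms \cite{MRW}.

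When the diameters are unbounded, we glue the local structures by Theorem \ref{thm-stab}. Call an admissible sequence \emph{good} if it has dimension $n-m$, its orbits are compact infra-nilmanifolds, and $k_i-h_i\to0$ in every $C^l$-norm.

\begin{lemma}\label{lem-glue}
If there are good sequences on $W_i$ and on $W_i'$, then for each $s>0$ there is a good sequence on open sets containing $W_i^s\cup(W_i')^s$.
\end{lemma}

\begin{proof}
Denote the two sequences by $(\fn,k)$ and $(\fn',k')$. Theorem \ref{thm-stab} gives diffeomorphisms $\Phi$ with $\Phi_*\fn'=\fn$ over $W^{s/3}\cap(W')^{s/3}$. The sequence $(\Phi_*\fn',\Phi_*k')$ is again good.

Take a cut-off function $\chi$ with bounded derivatives that is supported in $W^{s/2}$ and equals $1$ on $W^{2s/3}$. Form the space $\Omega$ of Section \ref{sec-stab} for the structure $\fn$. Put $\bar\chi(x)=\int_\Omega\chi(\omega(\tilde x))\,d\omega$, where $\tilde x$ is any lift of $x$. The function $\bar\chi$ is $\fn$-invariant. It has bounded derivatives, since each $\omega$ is a local $k$-isometry. As the orbits have diameter $o(1)$, it equals $1$ on $W^s$ and is supported in $W^{s/3}$. Define $\bar\chi'$ in the same way from $W'$ and $\Phi_*\fn'$.

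Use $\fn$ where $\bar\chi>0$ and $\Phi_*\fn'$ where $\bar\chi'>0$. This defines a single sheaf on $\{\bar\chi+\bar\chi'>\frac12\}$, and each of its orbits is an orbit of one of the two structures. It is Killing for the metric
\[
\frac{\bar\chi\,k+\bar\chi'\,\Phi_*k'}{\bar\chi+\bar\chi'},
\]
which is $o(1)$-close to $h_i$ in every $C^l$-norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
For $x\in M_i$, consider structures of dimension $n-m$, with compact infra-nilmanifold orbits, on open sets containing $B_3(x)$. Let $t_i(x)$ be the infimum of those $t>0$ for which some such structure has orbits of diameter at most $t$ and satisfies $|\nabla^l(k-h_i)|\le t$ for all $l\le1/t$. Theorem \ref{thm-cfg} applies to arbitrary base points, so $\sup_xt_i(x)\to0$. We may thus choose local structures with estimates that are uniform in $x$. By keeping only the orbits that meet $B_3(x)$, we may assume that their domains lie in $B_4(x)$.

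Take a maximal $1$-separated subset of $M_i$. By volume comparison, it splits into $L=L(n)$ classes, each of which is $10$-separated. The local structures of one class have disjoint domains, so together they form a good sequence. Apply Lemma \ref{lem-glue} $L-1$ times with $s=1/L$. The resulting good sequence $(\fn_i,\bar g_i)$ is defined on all balls of radius $2$ about the chosen points, and hence on $M_i$. Assertion (1) follows from \eqref{modulus}.

For (2), the curvature bound is clear. Consider a $(\delta,\rho)$-rewinding $\hat V$ at $x$, and recall that $\rho=R$ after our rescaling. By Step 1 in the proof of Theorem \ref{thm-smooth}, the metric $h_i$ has injectivity radius greater than $2$ at $\hat x$. It has $|\sec|\le C\delta$, and its distances on $B_2(\hat x)$ are within $C\delta$ of those of $g_i$. Since $\bar g_i-h_i\to0$, the covering $\hat V$ is a $(C\delta,r)$-rewinding of $\bar g_i$ for all $r\le1$. It is also a $(C\delta,1)$-rewinding of $g_i$. Thus $\bar g_i$ is $\eta$-near $g_i$ at scale $1=\rho/R$.

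In the situation of (3), we use the compact case of Theorem \ref{thm-cfg} instead of gluing. Every subsequence has a further subsequence along which $(M_i,h_i)$ converges to a compact space $X'$, and the identity maps converge to a homeomorphism $\iota:X'\to X$. Composing the fibrations $M_i\to X'$ with $\iota$ gives $o(1)$-Gromov-Hausdorff approximations $f_i:(M_i,g_i)\to X$. The invariance follows from $\Isom(M_i,g_i)\subset\Isom(M_i,h_i)$, which holds by Theorem \ref{thm-smooth}(d). Since the first subsequence was arbitrary, such structures exist for all large $i$, with errors tending to $0$. They form a good sequence, so (1) and (2) hold for them as well.
\end{proof}

\subsection{Uniqueness and maximality}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
Let $(\fn_i,\bar g_i)$ be the good sequence just constructed, and fix $r$. Suppose that no $\epsilon$ and $i_0$ have the stated property. Then along a subsequence there are structures $(\fn_i',g_i')$ for which the conclusion fails, although $g_i'$ is $\eta$-near $g_i$ at scale $r$ and the orbits have $g_i'$-diameter $o(1)$.

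Let $j\ge0$ be the least integer with $Rr_j\le r$. It does not depend on $i$. Apply Theorem \ref{thm-smooth} to $(M_i,g_i')\in\cR(n,\eta,Rr_j)$, and let $h_i'$ be the resulting model at the top scale, which is $r_j$. By Theorem \ref{thm-smooth}(d), the sheaf $\fn_i'$ is Killing for $h_i'$. By \eqref{modulus}, applied to $g_i'$, its orbits have $h_i'$-diameter $o(1)$.

Let $\Psi_i=\Psi(h_{i,j},h_i',r_j)$ be given by Proposition \ref{prop-compare}. Then $\Psi_i^*h_i'$ is uniformly equivalent to $h_{i,j}$ and has bounded derivatives with respect to it. Applying Theorem \ref{thm-smooth}(b) $j$ times, we see that the same holds with respect to $h_i$. Hence the sequence $(\Psi_i^*\fn_i',\Psi_i^*h_i')$ is admissible on $M_i$.

Theorem \ref{thm-stab}, with $W_i=W_i'=M_i$, gives diffeomorphisms $\Phi_i$ that are isotopic to the identity, move points by $o(1)$, and carry $\Psi_i^*\fn_i'$ into $\fn_i$. Therefore $\Phi=\Phi_i\circ\Psi_i^{-1}$ satisfies $\Phi_*\fn_i'\subset\fn_i$. It is homotopic to the identity, and it moves points by $g_i$-distance at most $r_j+o(1)<r$.

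If moreover $r\le\rho/2$ and \eqref{bilip} holds, then $g_i'$ is $\eta$-near $g_i$ at all scales up to $r$. By Lemma \ref{lem-isotopy}, the map $\Psi_i$ is isotopic to the identity, and hence so is $\Phi$.

Thus the conclusion holds for large $i$, which is a contradiction.
\end{proof}

\end{document}
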